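\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Constraint polynomials and the spectral gaps of the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimoto, Reyes-Bustos and Wakayama proved that two levels of the asymmetric quantum Rabi model (AQRM) meet exactly when the bias $\e$ is a half-integer and a constraint polynomial vanishes. We show that the same two quantities determine the size of every gap in the spectrum. If $\ell/2$ is the half-integer nearest to $\e\ge0$ and $p_N$ is the suitably normalized $N$-th constraint polynomial, then the gap between the levels $2N+\ell$ and $2N+\ell+1$ is comparable to $\sqrt{(2\e-\ell)^2+4\Delta^2p_N^2}$, and all other gaps are comparable to $1$. The constants are independent of $N$ and locally uniform in the parameters. For large $N$ the comparison becomes an asymptotic formula with relative error $O(N^{-1/4}\log N)$, which remains valid arbitrarily close to the crossings. Consequently, the infimum of all gaps is comparable to $\dist(2\e,\Z)$. For half-integer bias and almost every coupling, the $k$-th gap is at least a constant times $k^{-5/4}(\log k)^{-2}$.

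\smallskip\noindent\textbf{Mathematics Subject Classification:} \textit{Primary} 34L40, \textit{Secondary} 81Q10, 47B36.
\end{abstract}

\tableofcontents

\section{Introduction and overview}

The quantum Rabi model (QRM) couples a two-level atom to one bosonic mode. Its spectrum has been studied intensively since Braak's solution \cite{Braak}. Adding a bias term gives the asymmetric quantum Rabi model (AQRM), with Hamiltonian
\begin{equation}\label{eq:H}
 H^\e=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\e\sigma_x,\qquad g,\Delta>0,\quad \e\in\R .
\end{equation}
Here $[a,a^\dag]=1$ and $\sigma_x,\sigma_z$ are Pauli matrices. We list the eigenvalues with multiplicity as $\lambda_0\le\lambda_1\le\cdots$. Conjugation by $(-1)^{a^\dag a}\sigma_z$ takes $H^\e$ to $H^{-\e}$. It is therefore enough to consider
\begin{equation}\label{eq:delta}
 \e=\frac\ell2+\delta,\qquad \ell\in\Z_{\ge0},\quad |\delta|\le\frac14,
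\end{equation}
and we keep this notation throughout.

The level crossings of the model are governed by the following polynomials, introduced by Ku\'s \cite{Kus} for $\e=0$ and by Li and Batchelor \cite{LB} in general.

\begin{dfn}\label{def:P}
For $N\in\Z_{\ge0}$ put $P^{(N,\e)}_{-1}=0$, $P^{(N,\e)}_0=1$ and, for $k\ge1$,
\[
 P^{(N,\e)}_k(x,y)=\bigl(kx+y-k(k+2\e)\bigr)P^{(N,\e)}_{k-1}(x,y)-k(k-1)(N-k+1)\,x\,P^{(N,\e)}_{k-2}(x,y).
\]
The \emph{constraint polynomial} is $P^{(N,\e)}_N$. With $\ell$ and $\delta$ as in \eqref{eq:delta}, we set
\begin{equation}\label{eq:p}
 p_N=\frac{(2g)^\ell e^{-2g^2}}{N!\sqrt{N!\,(N+\ell)!}}\;P_N^{(N,\ell/2)}\bigl((2g)^2,\Delta^2\bigr),
 \qquad \Omega_N=\sqrt{\delta^2+\Delta^2p_N^2}.
\end{equation}
\end{dfn}

Kimoto, Reyes-Bustos and Wakayama \cite[Theorems 3.12 and 3.17]{KRW} proved a divisibility conjecture of Wakayama \cite{W} for these polynomials and deduced a classification of the degeneracies. In our notation, their classification says that $H^\e$ has a multiple eigenvalue if and only if $\Omega_N=0$ for some $N$. That eigenvalue is $N+\ell/2-g^2$. It is double and Juddian, that is, quasi-exact.

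Later work has gone in three directions. First, the symmetry responsible for the crossings was constructed in \cite{MBB,RBW} and put in closed form in \cite{KD}. Its relation to the constraint polynomials, conjectured in \cite{RW}, was established in \cite{Li26}. Second, the crossings were seen to form conical intersections \cite{BLZ}, and \cite{Li26} computes the first-order effect of a change of bias at an individual crossing. For $\e=0$, Batchelor and Li \cite{BL26} identified the indices of the levels that cross, and proved Braak's counting rules above an explicit threshold. Third, there are high-energy asymptotics. Boutet de Monvel and Zielinski \cite{BZ} obtained a three-term formula for the QRM with error $O(N^{-1/2+o(1)})$, and Charif, Fino and Zielinski \cite{CFZ} obtained a two-term formula for the AQRM. The former is the basis of the results on spacing statistics in \cite{Rud,LLSB}.

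These results do not say how close two levels can be, uniformly over the spectrum, when they do not coincide. An expansion at one crossing carries no uniformity in $N$. An asymptotic formula with additive error says nothing about gaps smaller than its error, and such gaps occur near every crossing.

The purpose of this paper is to answer this question. We replace the vanishing criterion of \cite{KRW} by the following estimates.

\begin{itemize}
\item For $(g,\Delta)$ in a compact subset of $(0,\infty)^2$, for $|\delta|\le1/4$ and for \emph{all} $N\ge0$,
\[
 c\,\Omega_N\le\lambda_{2N+\ell+1}-\lambda_{2N+\ell}\le C\,\Omega_N ,
\]
and every other gap lies between $c$ and $C$. The constants $c,C>0$ depend only on $\ell$ and the compact set (Theorem \ref{thm:main}).
\item As $N\to\infty$, the two levels $\lambda_{2N+\ell}$ and $\lambda_{2N+\ell+1}$ are given by
\begin{equation}\label{eq:GAA}
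 N+\frac\ell2-g^2\mp\Omega_N\bigl(1+O(N^{-1/4}\log N)\bigr),
\end{equation}
however small $\Omega_N$ may be. We prove a version with absolute constants, in which $g$, $\Delta$ and $\ell$ may vary with $N$ (Theorem \ref{thm:asym}).
\item The infimum of all the gaps lies between $c\dist(2\e,\Z)$ and $\dist(2\e,\Z)$ (Corollary \ref{cor:inf}).
\item For half-integer $\e$, fixed $\Delta$ and almost every $g$, we have $\lambda_{k+1}-\lambda_k\ge c\,k^{-5/4}(\log k)^{-2}$ for all $k\ge2$. For Baire-generic $g$ no such bound holds (Theorem \ref{thm:ae}).
\end{itemize}

The classification of \cite{KRW} is the case $\Omega_N=0$ of the first statement. An approximation of the shape \eqref{eq:GAA}, built from constraint polynomials, was proposed by Li, Ferri, Tilbrook and Batchelor \cite{LFTB} under the name \emph{generalized adiabatic approximation}. To our knowledge no error bound for it was known, and the estimates above are new even for the QRM.

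In \S\ref{sec:picture} we write the eigenvalue problem in the two bases of displaced oscillator states. In \S\ref{sec:exact} we give a short proof of the degeneracy criterion and show that each crossing is a nondegenerate cone. The main work is in \S\ref{sec:est}. There we reduce the problem to a $2\times2$ matrix and show that, at $\delta=0$ and energy $N+\ell/2-g^2$, all its entries are bounded by a multiple of $|p_N|$. This is what turns an additive error into a relative one. Small gaps are discussed in \S\ref{sec:small}. Apart from standard perturbation theory \cite[Chapter VII]{Kato}, the proofs are self-contained.

\section{Displaced oscillator picture of the AQRM}\label{sec:picture}

\subsection{Two tridiagonal representations}

All our operators have real matrices in the Fock basis, so we work in the real Fock space. The operators
\[
 A=(a^\dag+g)(a+g),\qquad B=(a^\dag-g)(a-g)
\]
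are self-adjoint on the domain of $a^\dag a$. On pairs $\psi=(f,h)$ define
\[
 L(\mu,\nu)=\begin{bmatrix}A-\mu&\Delta\\ \Delta&B-\nu\end{bmatrix}.
\]
Diagonalizing $\sigma_x$ shows that
\begin{equation}\label{eq:HL}
 H^\e-\lambda\ \cong\ L(\lambda+g^2-\e,\ \lambda+g^2+\e).
\end{equation}
This is an analytic family of type (A) in all real parameters. It is bounded below and has compact resolvent, so its ordered eigenvalues are continuous.

We use the familiar displaced oscillator bases (see e.g.\ \cite{Chen}). Let $e_0$ be the normalized coherent state with $(a+g)e_0=0$. Put $e_n=(a^\dag+g)^ne_0/\sqrt{n!}$ and $e'_n=\Pi e_n$, where $\Pi=(-1)^{a^\dag a}$. These are orthonormal bases with $Ae_n=ne_n$ and $Be'_n=ne'_n$. With $\beta_n=2g\sqrt n$ we have
\begin{equation}\label{eq:tri}
\begin{aligned}
 Be_n&=(n+4g^2)e_n-\beta_{n+1}e_{n+1}-\beta_ne_{n-1},\\
 Ae'_n&=(n+4g^2)e'_n-\beta_{n+1}e'_{n+1}-\beta_ne'_{n-1}.
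\end{aligned}
\end{equation}
The overlaps $U_{nm}=\ip{e_n}{e'_m}$ satisfy $U_{nm}=U_{mn}$ and $U_{0m}=(2g)^me^{-2g^2}/\sqrt{m!}$. The map $\Theta(f,h)=(\Pi h,\Pi f)$ conjugates $L(\mu,\nu)$ to $L(\nu,\mu)$ and preserves $\ip fh$.

For a vector $v$ we write $v_n=\ip{e_n}{v}$. The equation $L(\mu,\nu)(f,h)=0$ then reads
\begin{equation}\label{eq:sys}
 (n-\mu)f_n+\Delta h_n=0,\qquad
 (n+4g^2-\nu)h_n-\beta_{n+1}h_{n+1}-\beta_nh_{n-1}+\Delta f_n=0 .
\end{equation}

\subsection{A determinant expression for $p_N$}

From now on $M=N+\ell$. For $(\mu,\nu)=(N,M)$ and $0\le n<N$, eliminating $f_n$ from \eqref{eq:sys} gives the recurrence
\begin{equation}\label{eq:G}
 \beta_{n+1}G_{n+1}=\Bigl(n+4g^2-M+\frac{\Delta^2}{N-n}\Bigr)G_n-\beta_nG_{n-1}.
\end{equation}
Let $G_0,\dots,G_N$ be its solution with $G_0=U_{0M}$. When $\Delta=0$ we have $G_n=U_{nM}$, by \eqref{eq:tri}.

Let $J$ be the symmetric tridiagonal matrix, indexed by $0\le n<N$, with
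\[
 J_{nn}=n+4g^2-M+\frac{\Delta^2}{N-n},\qquad J_{n,n-1}=-\beta_n .
\]
Denote its leading $n\times n$ block by $J_{[n]}$.

\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(1)] For $0\le n\le N$ we have $G_n=U_{0M}\det J_{[n]}/(\beta_1\cdots\beta_n)$. Moreover $G_N=p_N$.
\item[(2)] For $g>0$, the $N$ roots in $y$ of $P_N^{(N,\ell/2)}((2g)^2,y)$ are real and simple, and depend analytically on $g$. They are all negative when $g$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula is the continuant expansion of \eqref{eq:G}. Put $x=(2g)^2$ and $y=\Delta^2$. Index the rows and columns of $J$ by $k=N-n$, and multiply row $k$ by $k$. The diagonal entries become $kx+y-k(k+\ell)$. The product of the two entries linking $k-1$ and $k$ becomes $k(k-1)(N-k+1)x$. By Definition \ref{def:P}, $N!\det J=P_N^{(N,\ell/2)}(x,y)$. Since $\beta_1\cdots\beta_N=(2g)^N\sqrt{N!}$, this gives $G_N=p_N$.

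Write $J=J^0+yD^{-1}$ with $D=\diag(N-n)$. The roots in $y$ are the eigenvalues of the irreducible symmetric tridiagonal matrix $-D^{1/2}J^0D^{1/2}$. Hence they are real, simple and analytic in $g$. For large $g$ the matrix $J^0$ is diagonally dominant with positive diagonal, so the roots are negative.
\end{proof}

\section{Degenerate eigenvalues and conical intersections}\label{sec:exact}

\subsection{Location of the crossings}

\begin{lem}\label{lem:split}
Let $g,\Delta>0$.
\begin{enumerate}
\item[(1)] If $\mu\notin\Z_{\ge0}$ or $\nu\notin\Z_{\ge0}$, then $\dim\Ker L(\mu,\nu)\le1$.
\item[(2)] If $N\in\Z_{\ge0}$, then $\Ker L(N,\nu)=V^<\oplus V^>$. Here $V^<$ consists of the solutions with $h_n=0$ for $n\ge N$ and $f_n=0$ for $n>N$, and $V^>$ consists of those with $h_n=0$ for $n\le N$ and $f_n=0$ for $n<N$. Both spaces have dimension at most one.
\item[(3)] A nonzero element of $V^<$ has $f_N\ne0$ and $\ip fh>0$. A nonzero element of $V^>$ has $f_N\ne0$ and $\ip fh<0$.
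\item[(4)] For $\nu=M$, we have $V^<\ne0$ if and only if $p_N=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mu\notin\Z_{\ge0}$, we can eliminate every $f_n$ from \eqref{eq:sys}, and a solution is determined by $h_0$. The case $\nu\notin\Z_{\ge0}$ follows by applying $\Theta$.

For $\mu=N$, the system \eqref{eq:sys} gives
\[
 h_N=0,\qquad \Delta f_N=\beta_Nh_{N-1}+\beta_{N+1}h_{N+1},\qquad f_n=\frac{\Delta h_n}{N-n}\quad(n\ne N).
\]
What remains are two uncoupled three-term recurrences, one for $(h_n)_{n<N}$ and one for $(h_n)_{n>N}$. Their solutions are determined by $h_{N-1}$ and $h_{N+1}$, respectively. Splitting $f_N$ into its two summands proves (2), and also the assertion on $f_N$ in (3). The signs follow from $\ip fh=\Delta\sum_{n\ne N}h_n^2/(N-n)$. For $\nu=M$ the first recurrence is \eqref{eq:G} with the condition $h_N=0$, so (4) follows from Lemma \ref{lem:det}.
\end{proof}

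In the next proposition the criterion $\Omega_N=0$ is the theorem of \cite{KRW}. We obtain it from the signs in Lemma \ref{lem:split}, without using divisibility. The index is found by following a branch of the constraint curve, as is done for $\ell=0$ in \cite{BL26}.

\begin{prop}\label{prop:cross}
Let $g,\Delta>0$ and assume \eqref{eq:delta}. Then $\lambda_k=\lambda_{k+1}$ if and only if $k=2N+\ell$ and $\Omega_N=0$ for some $N\ge0$. In that case $\lambda_k=N+\ell/2-g^2$, and its multiplicity is two.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is a multiple eigenvalue. By \eqref{eq:HL} and Lemma \ref{lem:split}, both $\lambda+g^2\mp\e$ are nonnegative integers. Thus $\delta=0$ and $\lambda=N+\ell/2-g^2$ for some $N\ge0$. The multiplicity is two and $V^<\ne0$, so $p_N=0$.

Conversely, let $p_N=0$ and take a nonzero $(f,h)\in V^<\subset\Ker L(N,M)$. Suppose that this kernel is one-dimensional. Then $\Theta(f,h)$ spans $\Ker L(M,N)$, so it lies in one of the two summands of that kernel. Since $\ip fh>0$, it lies in the summand $V^<$. Hence $h$ belongs to the span of $e'_0,\dots,e'_M$, which is finite-dimensional and $B$-invariant. But $h$ is also a nonzero finite combination of the $e_n$, and by \eqref{eq:tri} each application of $B$ raises its top index by one. So $h,Bh,B^2h,\dots$ are linearly independent, a contradiction. Thus $\dim\Ker L(N,M)=2$.

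It remains to show that $L(N,M)$ has exactly $N+M$ negative eigenvalues at any point $(g_0,\Delta_0)$ where $p_N=0$. By Lemma \ref{lem:det}(2), there is a continuous root $y(g)$ with $y(g_0)=\Delta_0^2$, and it has a first zero $g_1>g_0$. Consider the path $(g,\sqrt{y(g)})$ for $g_0\le g\le g_1$. At its end $L(N,M)=\diag(A-N,B-M)$, which has a two-dimensional kernel and $N+M$ negative eigenvalues. The kernel is therefore two-dimensional along the whole path. By continuity of the eigenvalues, the number of negative ones is constant.
\end{proof}

\subsection{Transversality at a crossing}

We write $X\asymp Y$ if $X/Y$ lies between two positive constants, allowing $X=Y=0$. The following estimate is local, with constants depending on the crossing. Compare the first-order computation in \cite{Li26}.

\begin{prop}\label{prop:cone}
Suppose that $p_N$ vanishes at $(g_0,\Delta_0)\in(0,\infty)^2$. Then
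\[
 \lambda_{2N+\ell+1}-\lambda_{2N+\ell}\asymp|\delta|+|p_N|
\]
for $(g,\Delta,\delta)$ in a neighborhood of $(g_0,\Delta_0,0)$.
\end{prop}

\begin{proof}
Near the given point, the spectral subspace of the two levels has a smooth orthonormal basis. In this basis $H^\e$ is a smooth real symmetric $2\times2$ matrix. Let $T(g,\Delta,\delta)$ be its traceless part, so that the gap is $2\|T\|$.

On the degenerate eigenspace consider the bilinear forms
\[
 Q_1=\ip f{\tilde f},\qquad Q_2=\ip h{\tilde h},\qquad Q_3=\ip f{\tilde h}+\ip h{\tilde f}.
\]
The inner product is $Q_1+Q_2$. By first-order perturbation theory, the derivatives of the matrix with respect to $\delta$ and $\Delta$ at the given point are the forms $Q_1-Q_2$ and $Q_3$.

Choose a basis adapted to $V^<\oplus V^>$ and apply Lemma \ref{lem:split}. The form $Q_2$ is diagonal with positive entries. The form $Q_3$ is diagonal with entries of opposite signs. The off-diagonal entry of $Q_1$ is the product of the two coefficients $f_N$, which is nonzero. Hence $Q_1,Q_2,Q_3$ are linearly independent, and so are $\partial_\delta T$ and $\partial_\Delta T$.

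By Lemma \ref{lem:det}(2), the zero set of $p_N$ is locally a smooth graph $\Delta=\Delta_*(g)$, and $|p_N|\asymp|\Delta-\Delta_*(g)|$. By Proposition \ref{prop:cross}, $T(g,\Delta_*(g),0)=0$. Taylor's formula now gives $\|T\|\asymp|\delta|+|\Delta-\Delta_*(g)|$.
\end{proof}

\section{Estimation of the gaps}\label{sec:est}

Put
\[
 z=g\sqrt N,\qquad \eta=z^{-1/2},\qquad \rho=\Delta\eta\log z,\qquad \kappa=(1+\Delta)^2\eta\log z .
\]
In \S\S\ref{ss:overlap}--\ref{ss:asym} we assume that
\begin{equation}\label{eq:hyp}
 2\ell+3\le z\le N/100,\qquad \kappa\le c_0,
\end{equation}
where $c_0>0$ is a sufficiently small absolute constant. In these subsections all constants implied by $O$, $\lesssim$ and $\asymp$ are absolute. Note that \eqref{eq:hyp} forces $z$ to be large, and that
\[
 g^2\le z/100,\qquad \Delta\eta\le\rho\le\kappa,\qquad \Delta\rho\le\kappa .
\]
The window $W=\{n\in\Z:|n-N|\le z\}$ contains $N-1$, $N$, $M-1$ and $M$. We abbreviate $e=e_N$ and $e'=e'_M$, and write $u\otimes v$ for the operator $w\mapsto\ip vw u$.

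\subsection{Bounds for the overlaps}\label{ss:overlap}

The first lemma is proved by a discrete form of the classical energy argument for oscillatory equations.

\begin{lem}\label{lem:U}
For $n,m\in W$ we have $U_{nm}^2+U_{n-1,m}^2\asymp\eta^2$.
\end{lem}

\begin{proof}
Fix $m\in W$ and put $u_n=U_{nm}$ and $W'=\{n:|n-m|\le3.5z\}\supset W$. For $n\in W'$ we have $|n-N|\le0.045N$, so $\beta_{n+1}\ge1.95z$. By \eqref{eq:tri},
\[
 u_{n+1}=\chi_nu_n-\frac{\beta_n}{\beta_{n+1}}u_{n-1},\qquad \chi_n=\frac{n-m+4g^2}{\beta_{n+1}} .
\]
On $W'$ we have $|\chi_n|\le1.82$, $\chi_{n+1}-\chi_n=O(1/z)$ and $\beta_n/\beta_{n+1}=1+O(1/z)$. Therefore
\[
 \mathcal E_n:=u_n^2+u_{n-1}^2-\chi_nu_nu_{n-1}\asymp u_n^2+u_{n-1}^2 .
\]
The quadratic form $\mathcal E_n$ is invariant under the step $u_{n+1}=\chi_nu_n-u_{n-1}$ with $\chi_n$ frozen. It follows that $\mathcal E_{n+1}=(1+O(1/z))\mathcal E_n$. As $W'$ has $\asymp z$ elements, all the $\mathcal E_n$ with $n\in W'$ are comparable.

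Next, $\sum_nu_n^2=1$, and the second line of \eqref{eq:tri} gives
\[
 \sum_n(n-m-4g^2)^2u_n^2=\beta_m^2+\beta_{m+1}^2\le8.2z^2 .
\]
Outside $W'$ we have $|n-m-4g^2|\ge3.46z$, so $\sum_{n\in W'}u_n^2\ge0.3$. Hence $\sum_{n\in W'}\mathcal E_n\asymp1$, and each $\mathcal E_n\asymp1/z$.
\end{proof}

We introduce two norms, both equivalent to the Hilbert norm for fixed parameters:
\[
 |v|_1=\eta\|v\|+\max_{n\in W}|\ip{e_n}v|,\qquad |v|_2=\eta\|v\|+\max_{m\in W}|\ip{e'_m}v| .
\]
By Lemma \ref{lem:U},
\begin{equation}\label{eq:basis}
 |e'_m|_1\lesssim\eta,\qquad |e_n|_2\lesssim\eta\qquad(n,m\in W).
\end{equation}

\begin{lem}\label{lem:RS}
Let $R$ be diagonal in the basis $(e_n)$ with entries $O\bigl((1+|n-N|)^{-1}\bigr)$. Let $S$ be diagonal in the basis $(e'_m)$ with entries $O\bigl((1+|m-M|)^{-1}\bigr)$. Then
\[
 \|Rv\|\lesssim|v|_1,\quad |Rv|_2\lesssim\eta\log z\,|v|_1,\qquad
 \|Sv\|\lesssim|v|_2,\quad |Sv|_1\lesssim\eta\log z\,|v|_2 .
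\]
\end{lem}

\begin{proof}
Split $v=v^{\rm in}+v^{\rm out}$ according to whether $n\in W$. The entries of $R$ outside $W$ are $O(\eta^2)$, so $\|Rv^{\rm out}\|\lesssim\eta^2\|v\|\le\eta|v|_1$. The entries of $R$ are square summable, so $\|Rv^{\rm in}\|\lesssim|v|_1$. For $m\in W$, Lemma \ref{lem:U} gives
\[
 |\ip{e'_m}{Rv^{\rm in}}|\lesssim\sum_{n\in W}\frac{|U_{nm}|\,|v_n|}{1+|n-N|}\lesssim\eta\log z\,|v|_1 .
\]
These three bounds prove the claims for $R$. The proof for $S$ is the same, since $|m-M|\ge z/2$ outside $W$.
\end{proof}

\subsection{Reduction to a $2\times2$ matrix}\label{ss:schur}

We apply the Feshbach--Schur reduction to $L=L(N+s,M+t)$, where $|s|,|t|\le3/4$. Put
\[
 R_s=\sum_{n\ne N}\frac{e_n\otimes e_n}{n-N-s},\qquad S_t=\sum_{m\ne M}\frac{e'_m\otimes e'_m}{m-M-t}.
\]
Lemma \ref{lem:RS} applies to these operators and to their derivatives $R_s^2$ and $S_t^2$.

A pair $(f,h)$ with $\ip ef=x_1$ and $\ip{e'}h=x_2$ satisfies $L(f,h)\in\R e\oplus\R e'$ if and only if
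\begin{equation}\label{eq:fix}
 f=x_1e-\Delta R_sh,\qquad h=x_2e'-\Delta S_tf .
\end{equation}
The map $(f,h)\mapsto(\Delta R_sh,\Delta S_tf)$ has norm $O(\rho)$ with respect to $|f|_2+|h|_1$. Hence \eqref{eq:fix} has a unique solution, and this solution lies in the domain of $L$.

Let $\psi=(f,h)$ and $\tilde\psi=(\tilde f,\tilde h)$ be the solutions for $(x_1,x_2)=(1,0)$ and $(0,1)$, respectively. By \eqref{eq:basis},
\begin{equation}\label{eq:sol}
 |f-e|_2+|\tilde h-e'|_1\lesssim\rho^2\eta,\qquad |h|_1+|\tilde f|_2\lesssim\rho\eta .
\end{equation}
Moreover
\begin{equation}\label{eq:Lpsi}
 L\psi=\bigl((\alpha-s)e,\ be'\bigr),\qquad L\tilde\psi=\bigl(be,\ (\gamma-t)e'\bigr),
\end{equation}
where
\[
 \alpha=\Delta h_N,\qquad \gamma=\Delta\ip{e'}{\tilde f},\qquad b=\Delta\tilde h_N=\Delta\ip{e'}f .
\]
The two expressions for $b$ agree because $L$ is symmetric. Thus $\Ker L$ is isomorphic to the kernel of
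\[
 \mathbf M(s,t)=\begin{bmatrix}\alpha-s&b\\ b&\gamma-t\end{bmatrix}.
\]
From \eqref{eq:sol} we obtain
\begin{equation}\label{eq:abc}
 |\alpha|+|\gamma|\lesssim\Delta\rho\eta,\qquad b=\Delta\bigl(U_{NM}+O(\rho^2\eta)\bigr).
\end{equation}

Differentiating \eqref{eq:fix} with respect to $s$ or $t$ gives the same linear system with a source of norm $O(\rho\eta)$. So the first derivatives of $\psi$ and $\tilde\psi$ have norm $O(\rho\eta)$, and
\begin{equation}\label{eq:lip}
 |\nabla\alpha|+|\nabla b|+|\nabla\gamma|\lesssim\Delta\rho\eta\le\kappa\eta .
\end{equation}

\subsection{The reduced matrix and the constraint polynomial}\label{ss:key}

The errors in \eqref{eq:abc} are additive. The next proposition replaces them, at $s=t=0$, by errors proportional to $p_N$.

\begin{prop}\label{prop:key}
At $s=t=0$ we have
\[
 |\alpha|+|\gamma|\lesssim\rho\,|b|,\qquad b=\Delta p_N\bigl(1+O(\kappa)\bigr).
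\]
In particular $|p_N|\lesssim\eta$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:U} to $(n,m)=(N,M)$ and to $(n,m)=(M,N)$. There is an absolute constant $c_1>0$ such that
\begin{equation}\label{eq:alt}
 |U_{NM}|\ge c_1\eta\qquad\text{or}\qquad \min\bigl(|U_{N-1,M}|,\ |U_{N,M-1}|\bigr)\ge c_1\eta .
\end{equation}

\emph{Step 1: the diagonal entries.} In the first case of \eqref{eq:alt}, the bound $|\alpha|+|\gamma|\lesssim\rho|b|$ follows from \eqref{eq:abc}. Assume the second case. Let $E$ be the projection onto the span of $e_0,\dots,e_{N-1}$, acting on both components of a pair. Since $A$ commutes with $E$ and $B$ is tridiagonal, we have the Green identity
\[
 \ip{E\tilde\psi}{L\psi}-\ip{E\psi}{L\tilde\psi}=\beta_N\bigl(h_{N-1}\tilde h_N-\tilde h_{N-1}h_N\bigr).
\]
Insert \eqref{eq:Lpsi}, together with $Ee=0$, $\Delta h_N=\alpha$ and $\Delta\tilde h_N=b$. The result is
\begin{equation}\label{eq:green}
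 \alpha\,\beta_N\tilde h_{N-1}=b\bigl(\beta_Nh_{N-1}-\Delta\ip{E\tilde h}{e'}\bigr)+\gamma\,\Delta\ip{Eh}{e'} .
\end{equation}
Here $\beta_N=2\eta^{-2}$. By \eqref{eq:sol} and \eqref{eq:alt},
\[
 |\tilde h_{N-1}|\gtrsim\eta,\qquad |h_{N-1}|\lesssim\rho\eta,\qquad \|\tilde h\|\lesssim1,\qquad \|h\|\lesssim\rho .
\]
Using $\Delta\eta\le\rho$, we obtain $|\alpha|\lesssim\rho|b|+\rho^2|\gamma|$.

Now exchange the two components and the two bases. That is, use the projection onto the span of $e'_0,\dots,e'_{M-1}$, together with $\beta_M\asymp\eta^{-2}$ and $|\ip{e'_{M-1}}f|\gtrsim\eta$. The same computation gives $|\gamma|\lesssim\rho|b|+\rho^2|\alpha|$. Adding the two inequalities and absorbing the terms in $\rho^2$ proves the first assertion.

\emph{Step 2: comparison with the recurrence \eqref{eq:G}.} Put $\theta=\gamma/b$ if $b\ne0$. If $b=0$, then $\gamma=0$ by Step 1, and we put $\theta=0$. In both cases $\theta=O(\rho)$. The pair $(\hat f,\hat h)=\tilde\psi-\theta\psi$ satisfies
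\begin{equation}\label{eq:hat}
 L(\hat f,\hat h)=\bigl((b-\theta\alpha)e,\ 0\bigr),\qquad |\hat h-e'|_1\lesssim\rho^2\eta .
\end{equation}
So it solves \eqref{eq:sys} for $n<N$, and there is a real number $\tau$ such that
\begin{equation}\label{eq:tau}
 \hat h_n=\tau G_n\qquad(0\le n\le N).
\end{equation}
Taking $n=N$ and using Lemma \ref{lem:det}, we get
\[
 \Delta\tau p_N=\Delta\hat h_N=b-\theta\alpha=b\bigl(1+O(\rho^2)\bigr).
\]
It remains to prove that $\tau=1+O(\kappa)$. By \eqref{eq:alt} we can choose $j\in\{N-1,N\}$ such that $u:=U_{jM}$ satisfies $|u|\ge c_1\eta$. Then $\hat h_j=u(1+O(\rho^2))$ by \eqref{eq:hat}. It therefore suffices to show that $G_j=u(1+O(\kappa))$.

\emph{Step 3: the normalization.} Write $R=R_0$ and $S=S_0$. Let $F$ be the projection onto the span of $e_0,\dots,e_{j-1}$, and let $Y=F(B-M)F$, acting on the range of $F$. Then $J_{[j]}=Y-\Delta^2R$ on this range. Lemma \ref{lem:det}(1), applied for the given $\Delta$ and for $\Delta=0$, shows that $Y$ is invertible and that
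\begin{equation}\label{eq:ratio}
 G_j/u=\det\bigl(1-\Delta^2RY^{-1}\bigr).
\end{equation}

Put $\Lambda=1-u^{-1}e_j\otimes e'$. We claim that $Y^{-1}=F\Lambda^{\mathsf T}S\Lambda F$. Indeed, let $w=Fw$ and $v=\Lambda^{\mathsf T}S\Lambda w$. Since $\Lambda w\perp e'$ and $(B-M)e'=0$, we have $(B-M)v=\Lambda w$. Also $v_j=0$. As $B$ is tridiagonal, it follows that $YFv=F(B-M)v=F\Lambda w=w$.

Since $R$ commutes with $F$, the trace norm of $RY^{-1}$ is at most that of
\[
 R\Lambda^{\mathsf T}S\Lambda=RS-\frac{(RSe_j)\otimes e'}{u}-\frac{(Re')\otimes(Se_j)}{u}+\frac{\ip{e_j}{Se_j}}{u^2}\,(Re')\otimes e' .
\]
By Lemma \ref{lem:RS} and \eqref{eq:basis},
\[
 \|Re'\|\lesssim\eta,\qquad \|Se_n\|\lesssim\eta\ \ (n\in W),\qquad \|RSe_j\|+|\ip{e_j}{Se_j}|\lesssim|Se_j|_1\lesssim\eta^2\log z .
\]
So the three operators of rank one have trace norm $O(\eta\log z)$.

Finally, write $RS=\sum_{n\ne N}(n-N)^{-1}e_n\otimes Se_n$. The terms with $n\in W$ have total trace norm $O(\eta\log z)$. By the Cauchy--Schwarz inequality, the other terms have total trace norm at most
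\[
 \Bigl(\sum_{|k|>z}k^{-2}\Bigr)^{1/2}\|S\|_{\rm HS}\lesssim\eta .
\]
Hence $\|\Delta^2RY^{-1}\|_{\rm tr}\lesssim\Delta^2\eta\log z\le\kappa$. The inequality $|\det(1+X)-1|\le e^{\|X\|_{\rm tr}}-1$ and \eqref{eq:ratio} give $G_j=u(1+O(\kappa))$, as required. The bound on $p_N$ now follows from \eqref{eq:abc} and Lemma \ref{lem:U}.
\end{proof}

\subsection{An asymptotic formula with relative error}\label{ss:asym}

\begin{thm}\label{thm:asym}
There are absolute constants $c_0,C_0>0$ with the following property. Let $g,\Delta>0$, let $\e=\ell/2+\delta$ be as in \eqref{eq:delta}, and put $z=g\sqrt N$ and $\kappa=(1+\Delta)^2z^{-1/2}\log z$. Suppose that $2\ell+3\le z\le N/100$ and $\kappa\le c_0$. Then $\lambda^-=\lambda_{2N+\ell}$ and $\lambda^+=\lambda_{2N+\ell+1}$ satisfy
\[
 \Bigl|\lambda^\pm-\Bigl(N+\frac\ell2-g^2\pm\Omega_N\Bigr)\Bigr|\le C_0\,\kappa\bigl(\Delta|p_N|+z^{-1/2}|\delta|\bigr).
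\]
In particular, $\lambda^+-\lambda^-=2\Omega_N(1+O(\kappa))$.
\end{thm}

\begin{proof}
Write $\lambda=N+\ell/2-g^2+\xi$ with $|\xi|\le1/2$. In \eqref{eq:HL} this corresponds to $s=\xi-\delta$ and $t=\xi+\delta$.

For $\xi=\pm1/2$ we have $st\ge3/16$, while $\alpha,b,\gamma=O(\kappa)$ by \eqref{eq:abc}. So $\mathbf M(s,t)$ is invertible, and the two endpoints are not eigenvalues. This remains true when $\Delta$ is decreased to $0$. Hence the numbers of eigenvalues below the two endpoints are the same as for $\Delta=0$, namely $2N+\ell$ and $2N+\ell+2$. Thus the eigenvalues with $|\xi|\le1/2$ are exactly $\lambda^-$ and $\lambda^+$.

By Proposition \ref{prop:key} and \eqref{eq:lip},
\[
 \mathbf M(\xi-\delta,\xi+\delta)=\begin{bmatrix}\delta&\Delta p_N\\ \Delta p_N&-\delta\end{bmatrix}-\xi+\mathbf X(\xi),
 \qquad \|\mathbf X(\xi)\|\lesssim\kappa\Delta|p_N|+\kappa\eta\bigl(|\xi|+|\delta|\bigr).
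\]
If $\Omega_N=0$, this matrix vanishes at $\xi=0$. Then $\xi=0$ is a double eigenvalue and we are done.

Suppose that $\Omega_N>0$. The eigenvalues $m_-(\xi)\le m_+(\xi)$ of the matrix are continuous, and Weyl's inequality gives
\[
 |m_\pm(\xi)+\xi\mp\Omega_N|\le\|\mathbf X(\xi)\| .
\]
Since $\Omega_N\le1/4+O(\kappa)$, each $m_\pm$ changes sign on $[-1/2,1/2]$, and so has a zero $\xi_\pm$. At this zero
\[
 |\xi_\pm\mp\Omega_N|\lesssim\kappa\Delta|p_N|+\kappa\eta\bigl(|\xi_\pm|+|\delta|\bigr).
\]
This first gives $|\xi_\pm|\lesssim\Omega_N\le|\delta|+\Delta|p_N|$, and then
\[
 |\xi_\pm\mp\Omega_N|\lesssim\kappa\bigl(\Delta|p_N|+\eta|\delta|\bigr)\lesssim\kappa\,\Omega_N .
\]
In particular $\xi_-<0<\xi_+$. The two zeros are therefore distinct and correspond to $\lambda^-$ and $\lambda^+$.
\end{proof}

\begin{rem}
For fixed $g$, $\Delta$ and $\ell$, the hypotheses hold for all large $N$, and $\kappa\asymp N^{-1/4}\log N$. This gives \eqref{eq:GAA}. Since $|p_N|\lesssim\eta$, the error in Theorem \ref{thm:asym} is always $O(N^{-1/2}\log N)$, which is the order of accuracy of \cite{BZ}. Unlike the error there, it tends to zero as the parameters approach a crossing.
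\end{rem}

\subsection{The size of every gap}

We now combine the local estimate of \S\ref{sec:exact} with Theorem \ref{thm:asym}.

\begin{thm}\label{thm:main}
Let $\ell\in\Z_{\ge0}$ and let $K\subset(0,\infty)^2$ be compact. There are constants $c,C>0$, depending only on $\ell$ and $K$, such that the following hold for all $(g,\Delta)\in K$ and all $\e$ with $|\e-\ell/2|\le1/4$.
\begin{enumerate}
\item[(1)] For every $N\ge0$,
\[
 c\,\Omega_N\le\lambda_{2N+\ell+1}-\lambda_{2N+\ell}\le C\,\Omega_N .
\]
\item[(2)] For every $k\ge0$ that is not of the form $2N+\ell$ with $N\ge0$, we have $c\le\lambda_{k+1}-\lambda_k\le C$.
\end{enumerate}
\end{thm}

\begin{proof}
As $N\to\infty$, the hypotheses of Theorem \ref{thm:asym} are eventually satisfied on all of $K$, and $\kappa$ and $p_N$ tend to $0$ uniformly. So there is $N_0=N_0(\ell,K)$ such that, for $N\ge N_0$, the gap in (1) lies between $\Omega_N$ and $3\Omega_N$, and both of its endpoints are within $1/3$ of $N+\ell/2-g^2$. The gap $\lambda_{2N+\ell+2}-\lambda_{2N+\ell+1}$ then lies in $[1/3,5/3]$. This settles all $k\ge2N_0+\ell$.

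The finitely many remaining gaps are continuous functions of $(g,\Delta,\delta)$ on the compact set $K\times[-1/4,1/4]$. Those in (2) do not vanish, by Proposition \ref{prop:cross}. By the same proposition, a gap in (1) has the same zero set as the continuous function $\Omega_N$. By Proposition \ref{prop:cone}, the two are comparable near each point of this zero set. Compactness completes the proof.
\end{proof}

\begin{cor}\label{cor:inf}
For every compact set $K'\subset(0,\infty)^2\times\R$ there is $c>0$ such that
\[
 c\dist(2\e,\Z)\le\inf_{k\ge0}(\lambda_{k+1}-\lambda_k)\le\dist(2\e,\Z)
 \qquad\text{for all }(g,\Delta,\e)\in K' .
\]
\end{cor}

\begin{proof}
We may replace $\e$ by $|\e|$. Only finitely many values of $\ell$ occur, and $\dist(2\e,\Z)=2|\delta|$. The lower bound follows from Theorem \ref{thm:main}, since $\Omega_N\ge|\delta|$. The upper bound follows from Theorem \ref{thm:asym}, since $\Omega_N\to|\delta|$ as $N\to\infty$.
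\end{proof}

\begin{rem}
The constant $c$ cannot be uniform as $g\to0$. At $g=0$ the eigenvalues are $n\pm\sqrt{\Delta^2+\e^2}$, and these coincide for suitable $\Delta$ whatever the value of $\e$.
\end{rem}

\section{Further discussion on small gaps}\label{sec:small}

In this section $\e=\ell/2$. We fix $\ell$, $\Delta$ and a compact interval $I\subset(0,\infty)$ of couplings, and implied constants may depend on these data.

\subsection{Oscillation of the constraint polynomials}

For $N\ge1$, the numbers $G_N=p_N$ and $G_{N-1}$ do not vanish together. We can therefore introduce a Pr\"ufer angle by
\[
 p_N=r_N\sin\varphi_N,\qquad G_{N-1}=r_N\cos\varphi_N,
\]
where $r_N>0$ and $\varphi_N$ are smooth functions of $g$.

\begin{lem}\label{lem:prufer}
For large $N$ and $g\in I$, we have $r_N\asymp N^{-1/4}$ and $d\varphi_N/dg\asymp N^{1/2}$.
\end{lem}

\begin{proof}
Recall from \eqref{eq:hat} and \eqref{eq:tau} that $G_n=\hat h_n/\tau$ for $n\le N$, where $\tau=1+O(\kappa)$ and $|\hat h-e'|_1\lesssim\rho^2\eta$. By Lemma \ref{lem:U},
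\begin{equation}\label{eq:Gsize}
 G_n^2+G_{n-1}^2\asymp N^{-1/2}\quad(N-z+1\le n\le N),\qquad \sum_{n\le N}G_n^2\lesssim1 .
\end{equation}
This proves the claim on $r_N$.

Let $G=(G_0,\dots,G_{N-1})$, and let a dot denote $g\,d/dg$. By \eqref{eq:G}, $JG=(0,\dots,0,\beta_NG_N)$. From the definition of $J$,
\[
 \dot J=J+Z,\qquad Z=\diag\Bigl(4g^2+M-n-\frac{\Delta^2}{N-n}\Bigr).
\]
Differentiate the equation for $JG$, take the inner product with $G$, and use $\dot\beta_N=\beta_N$. This gives
\[
 \beta_Nr_N^2\,\dot\varphi_N=\beta_N\bigl(\dot G_NG_{N-1}-G_N\dot G_{N-1}\bigr)=\ip G{ZG}=\sum_{n<N}(M-n)G_n^2+O(1).
\]
Since $\beta_Nr_N^2\asymp1$, it suffices to show that the last sum is $\asymp N^{1/2}$.

Its terms are nonnegative. By \eqref{eq:Gsize}, those with $N-z\le n\le N-z/2$ already contribute $\gtrsim N^{1/2}$. In the other direction, the sum is $\lesssim\|(A-M)\hat h\|\,\|\hat h\|$, and $\|\hat h\|\lesssim1$. By \eqref{eq:hat} and \eqref{eq:sol}, the vector $(B-M)\hat h=-\Delta\hat f$ has bounded norm. Since $A-B=2g(a+a^\dag)$, we conclude that
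\[
 \|(A-M)\hat h\|\lesssim1+\|(B+1)^{1/2}\hat h\|\lesssim N^{1/2}. \qedhere
\]
\end{proof}

In particular, the zeros of $p_N$ in $I$ have spacing $\asymp N^{-1/2}$. For $\ell=0$, the density of the union of these zeros was proved by Kumar and Rudnick \cite{KR}.

\subsection{Typical couplings}

\begin{thm}\label{thm:ae}
Let $\e=\ell/2$ and fix $\Delta>0$.
\begin{enumerate}
\item[(1)] For Lebesgue almost every $g>0$ there is $c>0$ such that
\[
 \lambda_{k+1}-\lambda_k\ge c\,k^{-5/4}(\log k)^{-2}\qquad\text{for all }k\ge2 .
\]
\item[(2)] Let $(w_k)$ be any sequence of positive numbers. For $g$ in a dense $G_\delta$ subset of $(0,\infty)$, the spectrum is simple and $\lambda_{k+1}-\lambda_k<w_k$ for infinitely many $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Each $P_N^{(N,\ell/2)}(x,\Delta^2)$ has leading term $N!\,x^N$. By Proposition \ref{prop:cross}, the spectrum is therefore simple for $g$ outside a countable set.

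By Theorem \ref{thm:main} and Lemma \ref{lem:prufer}, for large $N$ and $g\in I$,
\[
 \lambda_{2N+\ell+1}-\lambda_{2N+\ell}\asymp N^{-1/4}|\sin\varphi_N(g)| .
\]
Since $d\varphi_N/dg\asymp N^{1/2}$, the set $\{g\in I:|\sin\varphi_N|\le\vartheta\}$ has measure $O(\vartheta)$, uniformly in $N$ and $0<\vartheta<1$. Take $\vartheta=N^{-1}(\log N)^{-2}$, which is summable. By the Borel--Cantelli lemma, for almost every $g\in I$ the displayed gap is $\gtrsim N^{-5/4}(\log N)^{-2}$ for all large $N$. The gaps with other indices are bounded below by Theorem \ref{thm:main}(2). The finitely many remaining gaps are positive when the spectrum is simple. As $I$ is arbitrary, this proves (1).

For each $k_1$, the set of $g$ such that $\lambda_{k+1}-\lambda_k<w_k$ for some $k\ge k_1$ is open. It contains the zeros of $p_N$ for all large $N$, so it is dense by Lemma \ref{lem:prufer}. Intersecting these sets, removing the countable set above and applying Baire's theorem proves (2).
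\end{proof}

\begin{rem}
We have not proved that the exponent $5/4$ is optimal for almost every $g$. That would require control of the correlations between the zeros of different constraint polynomials.
\end{rem}

\end{document}
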